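\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle X\rangle_{#1}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Sing}{Sing}

\title[$n$-Laplace systems with antisymmetric potentials]{Sharp thresholds for singularities of $n$-Laplace systems with antisymmetric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge3$ we show that the size of the singular set of an $n$-Laplace system with antisymmetric potential $\Omega$ is governed by $\sqrt{q-2}\,\|\Omega\|_{L^{(n,q)}}$ as $q\downarrow2$. If this quantity is small, all $W^{1,n}$ solutions are locally H\"older continuous. If it is bounded, they have finitely many singular points, and our bound on their number has the optimal order. If it may diverge, however slowly, there are bounded solutions that are nowhere continuous. For gradient potentials the critical Lorentz exponent is $3$ instead of $2$. In particular, in dimension three a gradient potential in $L^3$ always gives continuity.
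\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\B^n$ be the unit ball of $\R^n$. Critical points of $\int_{\B^n}|\nabla u|^n$ among maps into a closed submanifold of $\R^N$ satisfy a system of the form
\begin{equation}\label{eq:system}
-\di\bigl(|\nabla u|^{n-2}\nabla u^i\bigr)=\sum_{j=1}^N\Omega_{ij}\cdot|\nabla u|^{n-2}\nabla u^j,\qquad \Omega_{ij}=-\Omega_{ji}.
\end{equation}
By a \emph{solution} we mean any pair $u\in W^{1,n}(\B^n,\R^N)$, $\Omega\in L^n(\B^n,\so(N)\otimes\R^n)$ that satisfies \eqref{eq:system} in distributions. We call $\Omega$ a \emph{gradient} if $\Omega=\nabla\Xi$ with $\Xi\in W^{1,n}(\B^n,\so(N))$. For $n=2$ all solutions are continuous by Rivi\`ere's theorem \cite{R07}. His question whether this persists for $n\ge3$ \cite[(III.23)]{R11} led to the following results of Martino and Schikorra.

\begin{theorem}[\cite{MS23,MS26}]\label{thm:known}
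Let $n\ge3$.
\begin{enumerate}
\item Solutions are continuous if $\Omega\in L^{(n,2)}$ and $R_\alpha\Omega^\beta-R_\beta\Omega^\alpha\in L^{(n,1)}$ for all $\alpha,\beta$, where $R_\alpha$ are the Riesz transforms.
\item For $N=n+2$ there is a bounded solution, discontinuous at $0$, with $|\Omega|\approx|x|^{-1}\log^{-1/2}(e/|x|)$. Thus $\Omega\in L^{(n,q)}$ for all $q>2$.
\item For $n\ge4$ and $N=n+2$ there is a bounded solution, discontinuous at $0$, whose potential is a gradient.
\end{enumerate}
\end{theorem}

Examples as in (2) were found independently by Schlagenhauf \cite{Sch}. All these examples have one singular point. We determine how large the singular set can be. Let $\Sing u$ be the set of points having no neighbourhood on which $u$ is H\"older continuous. With $F^*$ the decreasing rearrangement of $|F|$, put
\[
\|F\|_{L^{(n,q)}}=\Bigl(\int_0^\infty\bigl(s^{1/n}F^*(s)\bigr)^q\frac{ds}s\Bigr)^{1/q},\qquad
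[F]_m=\liminf_{q\downarrow m}\,(q-m)^{1/m}\|F\|_{L^{(n,q)}}.
\]
The quantity $[F]_m$ vanishes on $L^{(n,m)}$, and it is positive and finite for $F=|x|^{-1}\log^{-1/m}(e/|x|)$.

\begin{theorem}\label{thm:ex}
Let $n\ge3$ and $N\ge n+2$.
\begin{enumerate}
\item For every finite set $S\subset\B^n$ there is a bounded solution, smooth off $S$ and discontinuous at each point of $S$, with $[\Omega]_2^n\le C(n)\,\#S$.
\item Let $\Lambda:(2,3]\to\R$ satisfy $\inf\Lambda>0$ and $\Lambda(q)\to\infty$ as $q\downarrow2$. There is a bounded solution with essential oscillation at least $1$ on every ball, such that
\[
\nabla u\in L^{(n,q)}(\B^n)\quad\text{and}\quad\|\Omega\|_{L^{(n,q)}(\B^n)}\le\frac{\Lambda(q)}{\sqrt{q-2}}\qquad\text{for all }q\in(2,3].
\]
\end{enumerate}
\end{theorem}

Both parts are optimal, by the next theorem.

\begin{theorem}\label{thm:reg}
Let $n\ge3$ and $N\ge2$. There is $C=C(n,N)$ such that every solution satisfies
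\[
\#\Sing u\le C\,[\Omega]_2^n,
\]
and every solution whose potential is a gradient satisfies
\[
\#\Sing u\le C\,[\Omega]_3^n.
\]
In particular, if $n=3$ and $\Omega$ is a gradient, then $u$ is locally H\"older continuous.
\end{theorem}

So the restriction $n\ge4$ in Theorem~\ref{thm:known}(3) is necessary. Also, continuity holds beyond $L^{(n,2)}$, for instance when $|\Omega|\le c\,|x|^{-1}\log^{-1/2}(e/|x|)$ with $c=c(n,N)$ small. Our last result shows that the first threshold is attained for every $N\ge2$, and that the second is attained as well.

\begin{theorem}\label{thm:two}
There are bounded solutions, discontinuous at $0$, with
\[
|\nabla u(x)|+|\Omega(x)|\le C(n)\,|x|^{-1}\log^{-1/m}(e/|x|)
\]
in each of the following cases:
\begin{enumerate}
\item $m=2$, $n\ge3$ and $N=2$;
\item $m=3$, $n\ge4$, $N=n+2$, and $\Omega$ is a gradient.
\end{enumerate}
\end{theorem}

We do not find the best constants in Theorem~\ref{thm:reg}. Nor do we prove an analogue of Theorem~\ref{thm:ex} for gradients or for $N<n+2$.

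For Theorem~\ref{thm:ex} we use the ansatz of \cite{MS26,Sch}. The new ingredient is an exact $n$-harmonic map joining an affine map to a logarithmic pole. It lets us insert singularities one after another at small cost, a scheme that goes back to \cite{R95} for harmonic maps.

Theorem~\ref{thm:reg} rests on an almost conservation law. Along a neck, the length of the flux of $|\nabla u|^{n-2}\nabla u$ changes only to second order in $\Omega$, and only to third order if $\Omega$ is a gradient. Necks for antisymmetric systems with $n=2$ were studied in \cite{LR}. We also use comparison with $n$-harmonic maps in the spirit of \cite{CP,KM,MS23}, Lipschitz truncation \cite{AF}, concentration-compactness \cite{L}, and the piecewise logarithmic comparison map of Sacks and Uhlenbeck \cite{SU}.

\subsection*{Usage of AI}
This article, including its proofs, was written by an AI system.

\section{The main computation}

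We use the coordinates $t=\log(1/|x|)+\text{const}$ and $\theta=x/|x|$ on the cylinder $\R\times\Sp$. If $\Omega$ is read as a $1$-form, \eqref{eq:system} is conformally invariant and keeps its form in the product metric. The Euclidean length of a $1$-form is $|x|^{-1}$ times its length on the cylinder. Points have zero $n$-capacity, so for $u\in W^{1,n}$ and $\Omega\in L^n$ it suffices to check \eqref{eq:system} off a finite set. For $T\ge1$ and $q>m\ge1$, direct integration gives
\begin{equation}\label{eq:profile}
\Bigl\||x|^{-1}\bigl(T+\log(r/|x|)\bigr)^{-1/m}\Bigr\|^q_{L^{(n,q)}(B_r)}=\frac{nm|\B^n|^{q/n}}{q-m}\,T^{1-q/m}.
\end{equation}

The following is \cite[Proposition 2.2]{MS26}, written so that $f$ may vanish.

\begin{proposition}\label{prop:ansatz}
Let $\psi,g,\alpha,\beta,\gamma,\delta,\kappa$ be smooth functions of $t$ with $g>0$. Put $f=\psi'$, $\rho^2=f^2+g'^2+(n-1)g^2$, $\mu=\rho^{n-2}$, $w=(\cos\psi,\sin\psi)$ and $v=(-\sin\psi,\cos\psi)$. Assume
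\begin{gather}
f\delta=(n-1)g-\frac{(\mu g')'}\mu,\qquad (n-1)g\beta=g'\delta-\frac{(\mu f)'}\mu,\label{eq:ode}\\
\kappa f+(n-1)g\alpha-g'\gamma=f^2.\label{eq:kappa}
\end{gather}
Then $u=(w,g\theta)$ solves \eqref{eq:system} on the cylinder, where the nonzero entries of $\Omega$ above the diagonal are
\[
\Omega_{12}=\kappa\,dt,\qquad\Omega_{i,k+2}=(\alpha w+\beta v)_i\,d\theta_k-(\gamma w+\delta v)_i\,\theta_k\,dt\qquad(i=1,2,\ 1\le k\le n).
\]
\end{proposition}

\begin{proof}
We have $|\nabla u|=\rho$, $w'=fv$, $v'=-fw$ and $\Delta\theta=-(n-1)\theta$. Hence
\begin{align*}
-\mu^{-1}\di(\mu\nabla u)&=\bigl(f^2w-\mu^{-1}(\mu f)'v,\ [(n-1)g-\mu^{-1}(\mu g')']\theta\bigr),\\
\Omega\cdot\nabla u&=\bigl(\kappa fw+(n-1)g(\alpha w+\beta v)-g'(\gamma w+\delta v),\ f\delta\theta\bigr).\qedhere
\end{align*}
\end{proof}

We now connect an affine map to a singularity.

\begin{lemma}\label{lem:block}
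For $T\ge T_0(n)$ there are $t_0+2<t_1$ and a smooth solution $(f,g,\beta,\delta)$ of \eqref{eq:ode} on $\R$, with $f\ge0$, $g>0$ and $f^2+g'^2>0$, which has the following properties. Here $\tau=T+t-t_1$ and $C=C(n)$.
\begin{enumerate}
\item $(f,g)=(0,e^{-t})$ for $t\le t_0$, and $(f,g)=\sqrt T\,(\tau^{-1/2},\tau^{-1})$ for $t\ge t_1+1$.
\item $|\beta|+|\delta|$ is at most $CT^{-1/2}$ on $[t_0,t_0+2]$, at most $C\tau^{-1/2}$ on $[t_1,\infty)$, and zero elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{An exact solution.} For $g\ge0$ define $\rho\ge1$ by $\rho^2-\rho^{2-n}=ng^2$. It is a smooth function of $g^2$. Let $(f_0,g_0)$, with $g_0>0$, solve
\[
f=\rho^{2-n},\qquad g'=-\sqrt{g^2+\rho^{2-n}-\rho^{4-2n}}.
\]
The square root is comparable to $g$, so $g_0$ is defined on $\R$ and decreases from $\infty$ to $0$. We have $\rho^2=f^2+g'^2+(n-1)g^2$, $\mu f=1$ and $\rho^n-n\mu g^2=1$. The identity
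\[
f(\mu f)'+g'\bigl[(\mu g')'-(n-1)\mu g\bigr]=\tfrac{n-1}n(\rho^n-n\mu g^2)'
\]
then gives \eqref{eq:ode} with $\beta=\delta=0$. For large $g$ we have $g'=-g(1+O(g^{-n}))$. After a translation, therefore,
\begin{align*}
&g_0=e^{-t}+O(e^{(n-1)t})\text{ with two derivatives},\quad f_0\approx e^{(n-2)t},\quad|f_0'|\le Cf_0&&(t\to-\infty),\\
&|g_0'|+|g_0''|\le Cg_0,\qquad|f_0-1|+|f_0'|\le Cg_0^2&&(t\to+\infty).
\end{align*}
Define $t_0,t_1$ by $e^{-t_0}=R:=\sqrt T$ and $g_0(t_1)=T^{-1/2}$. We use $(f_0,g_0)$ on $[t_0+2,t_1]$, and interpolate below with a fixed cutoff function.

\emph{The outer end.} On $[t_0,t_0+1]$ keep $g=e^{-t}$ and let $f$ pass from $0$ to $f_0$. The first equation of \eqref{eq:ode} holds with $\delta=(n-2)g(f+f')/\rho^2=O(R^{1-n})$. On $[t_0+1,t_0+2]$ keep $f=f_0$ and let $g$ pass from $e^{-t}$ to $g_0$. There $\rho'/\rho=-1+O(R^{-n})$, so the right side of that equation is $O(R^{1-n})$, and $\delta=O(R^{-1})$. On both intervals the second equation gives $\beta=O(R^{-1})$.

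\emph{The inner end.} On $[t_1,t_1+1]$ pass from $(f_0,g_0)$ to $\sqrt T(\tau^{-1/2},\tau^{-1})$. For all $t\ge t_1$ we then have
\[
g\approx f\tau^{-1/2},\qquad|g'|+|g''|\le Cg,\qquad|f'|/f+|\mu'|/\mu\le C/\tau.
\]
Solving \eqref{eq:ode} for $\delta$ and $\beta$ gives the stated bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:ex}}

It suffices to treat $N=n+2$, since we can add zero components.

\begin{lemma}\label{lem:insert}
Let $(u,\Omega)$ be a solution such that $u$ is a smooth immersion near $x_0$ and $|u(x_0)|<3$. Let $T\ge T_0$ and $\eta>0$. One can change $(u,\Omega)$ in an arbitrarily small ball $B$ centred at $x_0$ to obtain a solution with the following properties, where $C=C(n)$.
\begin{enumerate}
\item Near $\overline B$, except at $x_0$, the map $u$ is a smooth immersion with $|u|<3$. Its cluster set at $x_0$ is a circle of radius $1$.
\item $\Omega$ is bounded on $B$ away from $x_0$, and $|\Omega|\le C|x-x_0|^{-1}\log^{-1/2}(1/|x-x_0|)$ near $x_0$.
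\item For all $q\in(2,3]$,
\[
\sqrt{q-2}\,\|\nabla u\|_{L^{(n,q)}(B)}\le\eta,\qquad\sqrt{q-2}\,\|\Omega\|_{L^{(n,q)}(B)}\le\eta+CT^{-(q-2)/6}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x_0=0$ and $y=u(0)$. Choose $O\in O(N)$ with $y=|y|Oe_1$. The injective $N\times n$ matrices form a connected open set. Let $L(s)$, $0\le s\le1$, be a smooth path in this set from $\nabla u(0)$ to $x\mapsto O(0,0,x)$, constant near its ends.

If $L$ has rank at least two, the linear map $\Omega\mapsto\Omega\cdot L$ is onto $\R^N$, because a vector orthogonal to its range is parallel to every column of $L$. Hence any smooth map whose gradient stays close to our path solves \eqref{eq:system} with some $\Omega$ satisfying $|\Omega|\le C_L|\nabla^2u|$. We use this twice.

First, by a cutoff in $B=B_r$, make $u$ equal to $y+L(0)x$ in $B_{r/2}$. Second derivatives stay bounded as $r\to0$, so the new potential has norm $O(r)$. Next, replace $u$ by $y+L\bigl(\frac1{T'}\log\frac r{2|x|}\bigr)x$ for $\frac r2e^{-T'}\le|x|\le\frac r2$, and by $y+L(1)x$ for smaller $|x|$. Here $\nabla u=L+O(1/T')$ and $|\nabla^2u|\le C_L/(T'|x|)$, so the potential has norm $O(T'^{-1/2})$. After both steps $\nabla u$ has norm $O(r)$ on $B$. All these bounds in $L^{(n,q)}$ are uniform in $q\in[2,3]$. Fix $r$ small and $T'$ large.

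Finally, translate the functions of Lemma~\ref{lem:block} by a large number $\ell$ and multiply $f,g$ by $e^{-\ell}$. This preserves \eqref{eq:ode}. Apply Proposition~\ref{prop:ansatz} with $t=\log(1/|x|)$, $\psi=\int_{-\infty}^tf$, $\kappa=f$ and $\alpha=\gamma=0$. We get a map $U$ that equals $(1,0,x)$ for $|x|\ge e^{-t_0-\ell}$. In the innermost ball replace $u$ by $y+O(U-e_1)$, and conjugate the potential of $U$ by $O$.

Since $\psi\to\infty$ and $g\to0$, the cluster set is a unit circle. For large $\ell$ we have $|u|\le\bigl||y|-1\bigr|+\sqrt{1+g^2}<3$ where $u$ was replaced. Moreover $|x||\Omega|\le C(f+|\beta|+|\delta|)$, and for $t\ge t_0+\ell$
\[
f\le|x||\nabla u|\le C_Te^{-\ell}(1+t-t_0-\ell)^{-1/2}.
\]
For large $\ell$, (2) and (3) now follow from Lemma~\ref{lem:block} and \eqref{eq:profile}, because $(q-2)^{1/2-1/q}\le1$ and $T^{1/q-1/2}\le T^{-(q-2)/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
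Start from $u_0=(0,0,x)$ and $\Omega_0=0$.

(1) Apply Lemma~\ref{lem:insert} in disjoint balls around the points of $S$. Up to a bounded function, $|\Omega|$ is dominated by $C(n)$ times the sum of $\#S$ disjointly supported translates of the function in \eqref{eq:profile}, with $m=2$ and $T=1$. The norm of this sum is $(\#S)^{1/n}$ times the norm of one term.

(2) Let $(D_j)$ be a countable basis of balls in $\B^n$. Choose $\eta_j=2^{-j-1}\inf\Lambda$, and $T_j$ so large that $CT_j^{-(q-2)/6}\le2^{-j-1}\Lambda(q)$ for all $q\in(2,3]$. The assumptions on $\Lambda$ make this possible. Obtain $(u_j,\Omega_j)$ from $(u_{j-1},\Omega_{j-1})$ by Lemma~\ref{lem:insert}, in a ball $B_j\subset D_j$ that avoids the finitely many earlier singular points. There are nonempty open sets $E_j^\pm\subset B_j$ whose images under $u_j$ have distance at least $1$. We take the balls so small that $\sum_{i>j}|B_i|<\min|E_j^\pm|$ for all $j$.

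Almost every point lies in only finitely many $B_j$, so $u_j$, $\nabla u_j$ and $\Omega_j$ converge almost everywhere. They are dominated by $3$, by $\sqrt n+\sum_i|\nabla u_i|1_{B_i}$ and by $\sum_i|\Omega_i|1_{B_i}$, respectively. For $q\le n$ the functional $\|\cdot\|_{L^{(n,q)}}$ is a norm. Hence the last two functions lie in $L^{(n,q)}\subset L^n$, and the last has norm at most $\Lambda(q)/\sqrt{q-2}$. By dominated convergence the limit is a solution with the required bounds. It agrees with $u_j$ on subsets of $E_j^+$ and $E_j^-$ of positive measure, which gives the oscillation bound.
\end{proof}

\section{The main estimate}

The notation of the two previous sections is no longer in force, except for $t$ and $\theta$. Fix $m\in\{2,3\}$. \emph{If $m=3$, all potentials are assumed to be gradients.} A prime on an exponent denotes the dual exponent. Put
\[
\gamma=\frac{n-m}{n-1},\qquad p=\frac{4n}{n+2},\qquad q_0=n-\frac12,\qquad a=\frac{1+q_0'/n}{n'},\qquad b=\frac{1+a}2.
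\]
Then $2<p<n$, $1<b<a$ and $a\gamma\le1$. Let $M$ be the uncentred maximal operator. For a ball $B$ of radius $r(B)$ put
\begin{gather*}
X=|\nabla u|^{n-2}\nabla u,\qquad\av B=\frac1{|B|}\int_B|X|,\qquad\Phi(B)=\frac1{r(B)}\int_B|X|,\\
\cN(B)=\int_BM(|\Omega|^p1_B)^{m/p}\,M(|X|1_B)^\gamma,
\end{gather*}
with $0^0=1$. Note that $\Phi(B)^{n'}\approx\av B^{n'}|B|\le\int_B|X|^{n'}$. Both $\Phi$ and $\cN$ are invariant under dilations of the domain. They are homogeneous in $X$, of degrees $1$ and $\gamma$.

A \emph{gauge} is a map $P\in W^{1,n}$ with values in $SO(N)$. It transforms \eqref{eq:system} into
\begin{equation}\label{eq:gauge}
-\di(PX)=A\cdot PX,\qquad A=(P\Omega-\nabla P)P^T,
\end{equation}
and $A$ is antisymmetric. We consider the qualitative condition
\begin{equation}\label{eq:G}
A\in L^{(n,q_0)}(\B^n)\quad\text{for some gauge }P.
\end{equation}

By Uhlenbeck's theorem \cite{U77}, in its usual form with a lowered exponent, there is $K=K(n,N)\ge1$ such that $\sup_{B/2}|X|\le K\av B$ whenever $u\in W^{1,n}_{\rm loc}(B)$ and $\di X=0$. We call a ball \emph{good} if
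\[
\int_{B/2}\bigl(|X|-K\av B\bigr)_+\le\eps\int_B|X|,
\]
and \emph{bad} otherwise. The number $\eps=\eps(n,N)>0$ is fixed by three smallness conditions below. Constants $c_0,C_0$ depend only on $n,N$ and \emph{not} on $\eps$. Constants $c,C$ may also depend on $\eps$. The aim of this section is the following estimate.

\begin{proposition}\label{prop:main}
There is $c=c(n,N)>0$ such that, for every solution satisfying \eqref{eq:G} and every bad ball $B\subset\B^n$,
\[
\cN(B)\ge c\,\Phi(B)^\gamma.
\]
\end{proposition}

We use two standard tools.

\emph{Whitney covering.} For an open set $O\subset\R^n$ of finite measure there are balls $B_j\subset O$ with overlap at most $C_0$ and $C_0B_j\not\subset O$, and functions $\zeta_j\ge0$ supported in $B_j/4$, with $\sum\zeta_j=1_O$ and $|\nabla\zeta_j|\le C_0/r(B_j)$.

\emph{Lipschitz truncation} \cite{AF,HK}. Let $D$ be a ball or a cylinder $(0,T)\times\Sp$ with $T\ge1$. Let $M_D$ be its uncentred maximal operator and $O=\{M_D|X|>2\lambda\}$. There is a Lipschitz map $\tilde u$, equal to $u$ a.e.\ off $O$, such that $\tilde X=|\nabla\tilde u|^{n-2}\nabla\tilde u$ satisfies
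\begin{equation}\label{eq:trunc}
|\tilde X|\le C_0\lambda,\qquad\int_O(\lambda+|X|)\le C_0\int_D(|X|-\lambda)_+.
\end{equation}

\subsection{Good and bad balls}

\begin{lemma}\label{lem:level}
Let $\lambda>0$, $E\subset E'\subset\B^n$ and $H=\int_{E'}(|X|-\lambda)_+$. Suppose that $B_d(x)\subset E'$ for all $x\in E$, where $d>0$ and $|B_d|\ge H/\lambda$. Then there are disjoint bad balls $B_j\subset E'$ with $\av{B_j}=2\lambda$ and $\sum|B_j|\le H/\lambda$, such that
\[
\int_E(|X|-2K\lambda)_+\le C_0\eps H+C_0\lambda\sum|B_j|.
\]
\end{lemma}

\begin{proof}
For $x\in E$ we have $\av{B_d(x)}\le2\lambda$. So each Lebesgue point $x\in E$ with $|X(x)|>2\lambda$ is the centre of a ball $B\subset E'$ with $\av B=2\lambda$. Such a ball satisfies $\lambda|B|\le\int_B(|X|-\lambda)_+$, so disjoint families of them have total measure at most $H/\lambda$. By Besicovitch's theorem, select balls whose halves cover these points with bounded overlap. A good ball contributes at most $2\eps\lambda|B|$ to the integral, and a bad ball at most $2\lambda|B|$. For each of the two classes, bounded overlap and Vitali's lemma bound the sum of the measures by $C_0$ times the sum over a disjoint subfamily.
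\end{proof}

For concentric balls $B_r$ define
\[
W_r(s)=s^{-1/n}\sup\Bigl\{\int_E|X|:E\subset B_r,\ |E|\le s\Bigr\}=s^{1/n'}(X1_{B_r})^{**}(s).
\]
Let $|B_d|=s$ and $B_{r+d}\subset\B^n$. Apply Lemma~\ref{lem:level} to $B_r\subset B_{r+d}$ with $\lambda=s^{-1/n'}W_{r+d}(s)$, for which $H\le s\lambda$. We require $(2K+C_0)\eps^{1/n'}\le\frac12$ and obtain
\begin{equation}\label{eq:step}
W_r(\eps s)\le\tfrac12W_{r+d}(s)+C\Bigl(\sum\Phi(B_j)^{n'}\Bigr)^{1/n'}
\end{equation}
for some disjoint bad balls $B_j\subset B_{r+d}$ of total measure at most $s$.

Suppose that $\sum\Phi(B_j)^{n'}\le\Sigma^{n'}$ for all disjoint families of bad balls in $B_R$, and let $r<R$. Iterate \eqref{eq:step} from $s=c(R-r)^n$. The increments $d$ form a geometric series, and we get, with $\alpha=\alpha(n,N)>0$,
\begin{equation}\label{eq:weak}
W_r(s)\le C\Sigma+C_{r/R}\,(s/|B_R|)^\alpha\,\Phi(B_R)\qquad(0<s\le|B_R|).
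\end{equation}
This bounds $X$ in $L^{(n',\infty)}(B_r)$. It also bounds $\Phi(B)\le C_0W_r(|B|)$ for $B\subset B_r$.

We say that a finite, absolutely continuous measure $\sigma$ \emph{controls} $u$ in an open set if $\Phi(B)\le\sigma(B)^a$ for all bad balls in that set. If $\sigma$ controls $u$ in $B_R$, then \eqref{eq:weak} holds with $\Sigma=\sigma(B_R)^a$.

\begin{lemma}\label{lem:compact}
Let $u_i\in W^{1,n}(\B^n,\R^N)$ with $\int_{\B^n}|X_i|=1$. Suppose that for every $r<1$ the $X_i$ are bounded in $L^{(n',\infty)}(B_r)$ and
\begin{equation}\label{eq:dual}
\sup\Bigl\{\int X_i:\nabla\psi\ :\ \psi\in W_0^{1,\infty}(B_r,\R^N),\ |\nabla\psi|\le1\Bigr\}\to0.
\end{equation}
Then $\B^n$ is good for some $u_i$.
\end{lemma}

\begin{proof}
Constants here may depend on the sequence, on $r$ and on a cutoff $0\le\chi\in C_c^\infty(B_r)$, but not on $i$ or $\lambda$. Subtract the mean of $u_i$ on $B_r$, and let $\tilde u_i$ be the truncation on $B_r$ at a large integer level $\lambda$. The numbers $\eta_i(\lambda)=\lambda^{1/(n-1)}\int_{B_r}(|X_i|-\lambda)_+$ are uniformly bounded, and the $\tilde u_i$ are uniformly bounded in $W^{1,n-1}\subset L^n$. By \eqref{eq:trunc} and \eqref{eq:dual},
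\begin{equation}\label{eq:almost}
\Bigl|\int\tilde X_i:\nabla\psi\Bigr|\le C\eta_i(\lambda)+o(1)\qquad(i\to\infty),
\end{equation}
uniformly for $\psi\in W_0^{1,\infty}(B_r)$ with $|\nabla\psi|\le C\lambda^{1/(n-1)}$.

The choice $\psi=\chi^n\tilde u_i$ and Young's inequality give $\limsup_i\int\chi^n|\nabla\tilde u_i|^n\le C$. Using this on a larger ball, together with \eqref{eq:trunc}, we find $\limsup_i\int_{B_r}\min(|X_i|,\lambda)^{n'}\le C$. Along a subsequence, the images of Lebesgue measure on $B_r$ under $|X_i|$ therefore converge to a measure $\pi$ with $\int s^{n'}d\pi(s)<\infty$. The $X_i$ are equi-integrable on $B_r$, so
\[
\eta(\lambda):=\lim_i\eta_i(\lambda)\le\int_{s>\lambda}s^{n'}d\pi(s)\to0\qquad(\lambda\to\infty).
\]

We may assume that $\tilde u_i$ converges uniformly for each $\lambda$. Use \eqref{eq:almost} for $i$ and for $j$ with $\psi=\chi(\tilde u_i-\tilde u_j)$. Monotonicity gives
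\[
\limsup_{i,j\to\infty}\int\chi|\nabla\tilde u_i-\nabla\tilde u_j|^n\le C\eta(\lambda).
\]
Since $|\{u_i\ne\tilde u_i\}|\le C/\lambda$, the gradients $\nabla u_i$ are locally Cauchy in measure. Let $r\uparrow1$ and take a diagonal subsequence. Then $X_i\to X_\infty=|\nabla h|^{n-2}\nabla h$ in $L^1_{\rm loc}$, where $h\in W^{1,n}_{\rm loc}$ by the moment bound on $\pi$. Also $\di X_\infty=0$ and $\int|X_\infty|\le1$. Hence $|X_\infty|\le K/|\B^n|$ on $B_{1/2}$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:apriori}
Under \eqref{eq:G}, some measure $\sigma_0$ controls $u$ in $\B^n$.
\end{lemma}

\begin{proof}
Let $E_k=\{|A|>2^k\}$ and $e_k=2^{kq_0}|E_k|^{q_0/n}$ for $k\in\mathbb Z$, omitting null sets. Then $\sum e_k<\infty$ and
\[
\|A\|_{L^{(n,q_0)}(B)}^{q_0}\le C\sum_ke_k\Bigl(\frac{|B\cap E_k|}{|E_k|}\Bigr)^{q_0/n}\le C_A\Bigl(\sum_ke_k\frac{|B\cap E_k|}{|E_k|}\Bigr)^{q_0/n}.
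\]
So there is a finite, absolutely continuous measure $\sigma$ with
\[
\|A\|^n_{L^{(n,q_0)}(B)}+\int_B\bigl(|X|^{n'}+|\nabla P|^n\bigr)\le\sigma(B)
\]
for all balls. For $\delta>0$ the number
\[
L_\delta=\sup_{B\text{ bad}}\frac{\Phi(B)^{n'}}{\sigma(B)^{an'}+\delta\sigma(B)}
\]
is finite. If it stays bounded as $\delta\to0$, a multiple of $\sigma$ controls $u$.

Otherwise choose $\delta_i\to0$ and bad balls $B_i$ attaining at least half of $L_{\delta_i}$, and put $\Phi_i=\Phi(B_i)$. Then $\sigma(B_i)^{an'}=o(\Phi_i^{n'})$. As $\Phi_i^{n'}\le C\sigma(B_i)$, also $\sigma(B_i)\to0$. The denominator in $L_\delta$ is superadditive, so \eqref{eq:weak} holds in $B_i$ with $\Sigma^{n'}=2\Phi_i^{n'}$. For $r<1$, H\"older's inequality in Lorentz spaces gives
\[
\int_{rB_i}|A||X|\le\|A\|_{L^{(n,q_0)}(B_i)}\|X\|_{L^{(n',\infty)}(rB_i)}^{1-n'/q_0'}\|X\|_{L^{n'}(B_i)}^{n'/q_0'}
\le C_r\Phi_i\Bigl(\frac{\sigma(B_i)^{an'}}{\Phi_i^{n'}}\Bigr)^{1/q_0'}=o(\Phi_i).
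\]
Rescale so that $B_i=\B^n$ and $\Phi_i=1$. Then $\di(P_iX_i)\to0$ in $L^1_{\rm loc}$ and $\nabla P_i\to0$ in $L^n$. A subsequence of $P_i$ converges to a constant rotation in every $L^s$, $s<\infty$. So \eqref{eq:dual} holds, and Lemma~\ref{lem:compact} contradicts the badness of the $B_i$.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $\sigma$ control $u$ in a ball $B$, and let $P$ be any gauge on $B$. If $\psi\in W_0^{1,\infty}(B/4,\R^N)$ and $|\nabla\psi|\le1/r(B)$, then
\[
\Bigl|\int\psi\cdot(A\cdot PX)\Bigr|\le C\av B|B|^{1/2}\|A\|_{L^2(B)}+C\sigma(B)^b\Phi(B)^{1-b/a}.
\]
\end{lemma}

\begin{proof}
We build a tree of pairs $(B',\psi')$ with root $(B,\psi)$, where $\psi'$ vanishes outside $B'/4$. If $B'$ is bad, the pair has no children. If $B'$ is good, put $\lambda=K\av{B'}$ and
\[
O=\bigl\{M\bigl((|X|-\lambda)_+1_{B'/2}\bigr)>\lambda\bigr\},\qquad\text{so that}\quad|O|\le C_0\eps|B'|.
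\]
The children are the pairs $(B_j,\psi'\zeta_j)$, where $B_j$ runs over the Whitney balls of $O$ that meet $B'/4$. For small $\eps$ we have $C_0B_j\subset B'/2$, and hence $\av{B_j}\le C_0\av{B'}$. Thus, in generation $k$,
\[
\sum1_{B'}\le C_0^k1_B,\quad\sum|B'|\le(C_0\eps)^k|B|,\quad\av{B'}\le C_0^k\av B,\quad|\nabla\psi'|\le\frac{C_0^k}{r(B')},\quad\sum|\psi'|\le1.
\]
In particular $\Phi(B')\le(C_0\eps^{1/n'})^k\Phi(B)$.

Since $|A||X|\in L^1$, the part of the integral passed on to generation $k$ tends to zero. So it suffices to sum the parts that are not passed on. For a good ball this part is an integral over $(B'/4)\setminus O$, where $|X|\le2\lambda$. It is at most $2K\av{B'}|B'|^{1/2}\|A\|_{L^2(B')}$. For a bad ball, \eqref{eq:gauge} bounds it by
\[
\int|X||\nabla\psi'|\le C_0^k\Phi(B')\le C_0^k\sigma(B')^b\Phi(B')^{1-b/a}.
\]
By Cauchy--Schwarz and $b>1$, generation $k$ contributes at most
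\[
C(C_0\eps^{1/2})^k\av B|B|^{1/2}\|A\|_{L^2(B)}+\bigl(C_0\eps^{(1-b/a)/n'}\bigr)^k\sigma(B)^b\Phi(B)^{1-b/a}.
\]
We require $\eps$ to be so small that both series converge.
\end{proof}

\subsection{The flux along a neck}

In a ball $B_R(x_0)$ let $t=\log(R/|x-x_0|)$. For an integer $T\ge6$ put $Z=\{0<t<T\}$ and $Z_k=\{k<t<k+1\}$, $0\le k<T$. In this subsection $X$, and all norms and integrals on $Z$, refer to the metric of the cylinder. Define
\[
J_k=\int_{Z_k}X(\partial_t)\in\R^N,\qquad\omega_k=\|\Omega\|_{L^p(Z_k)},\qquad\omega=\Bigl(\sum_k\omega_k^m\Bigr)^{1/m}.
\]

\begin{lemma}\label{lem:neck}
Suppose that $\sigma$ controls $u$ in $B_R(x_0)$, that $\Phi(B)\le\Theta$ for all balls $B\subset B_R(x_0)$, and that $\sigma(Z)\le1$ and $\omega\le1$. Then
\[
\bigl||J_2|^2-|J_{T-3}|^2\bigr|\le C(n,N,\Theta)\bigl(\omega^{1/n}+\sigma(Z)^b\bigr).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be large in terms of $n,N,\Theta$, and put $\Lambda=2Ke^{3(n-1)}\lambda$. In this proof $C$ may depend on $\Theta$ and $\lambda$, while $c_0,C_0$ may not. We write $\sigma_k=\sigma(Z_k)$, and $x_k^*=\sum_{|j-k|\le2}x_j$ for any sequence.

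\emph{Step 1: truncation.} Let $\tilde u$ and $O$ be given by truncation on $Z$ at level $\Lambda$. Since $\int_{Z_k}|X|\le C_0\Theta$, only balls of radius less than $1/2$ can have a mean above $2\Lambda$. So \eqref{eq:trunc} localizes:
\begin{equation}\label{eq:local}
\int_{O\cap Z_k}(\Lambda+|X|)\le C_0\sum_{|j-k|\le1}H_j(\Lambda)\le C_0\Theta,\qquad H_j(s):=\int_{Z_j}(|X|-s)_+.
\end{equation}
Let $\ell(t)$ be the piecewise affine function that equals the spherical mean of $\tilde u$ at integer $t$, and let $v_k$ be its slope on $Z_k$. By \eqref{eq:local}, $|v_k|^{n-1}\le C_0\Theta\le2^{1-n}\lambda$. Put $\phi=\tilde u-\ell$ and
\[
D_k=\int_{Z_k}(|v_k|+|\nabla\phi|)^{n-2}|\nabla\phi|^2,\qquad o_k=\Lambda^{\frac1{n-1}}\int_{O\cap Z_k}(\Lambda+|X|),\qquad E_k=D_k+o_k.
\]
We have $|\phi|+|\nabla\phi|\le C_0\Lambda^{1/(n-1)}$ and $E_k\le C$. Poincar\'e's inequality gives
\begin{equation}\label{eq:poincare}
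\int_{Z_k}\bigl(|v_k|^{n-2}|\phi|^2+|\phi|^n\bigr)\le C_0D_k.
\end{equation}

At points of $Z_k\setminus O$ with $|X|>\lambda$ we have $|\nabla\phi|\ge|\nabla u|/2$. Hence $\lambda^{1/(n-1)}H_k(\lambda)\le C_0E_k$. Next let $1\le j\le T-2$, and rescale the annulus $\{j-1<t<j+2\}$ to outer radius $1$. Apply Lemma~\ref{lem:level} there, with $E=Z_j$, at the Euclidean level $e^{3(n-1)}\lambda$. Its distance condition holds because $\lambda$ is large. The bad balls contribute at most $C\sum\Phi(B)^{n'}\le C\sum\sigma(B)$, so
\[
H_j(\Lambda)\le\sum_{|i-j|\le1}\bigl(C_0\eps H_i(\lambda)+C\sigma_i\bigr).
\]
With \eqref{eq:local} we conclude that
\begin{equation}\label{eq:ok}
o_k\le C_0\eps E_k^*+C\sigma_k^*\qquad(2\le k\le T-3).
\end{equation}

Now let $P$ be any gauge on $Z$, and put $\alpha_k=\|A\|_{L^2(Z_k)}$. For Lipschitz $\psi$ supported in $\{2\le t\le T-2\}$ we claim
\begin{equation}\label{eq:onO}
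\Bigl|\int_O\psi\cdot(A\cdot PX)\Bigr|\le C\sum_k\|\psi\|_{W^{1,\infty}(Z_k)}\,\eta_k,\qquad\eta_k:=\alpha_k^*(o_k^*)^{1/2}+(\sigma_k^*)^b.
\end{equation}
Take a Euclidean Whitney covering of $O$. By \eqref{eq:local}, its balls are as small as we wish in the cylinder metric when $\lambda$ is large. So if $B_j$ meets the support of $\psi$, then $C_0B_j$ lies in $Z$ and meets $Z\setminus O$. The mean of $|X|$ on $B_j$ is therefore at most $C$. Apply Lemma~\ref{lem:flux} to each $\psi\zeta_j$ and sum, using Cauchy--Schwarz and $b>1$. This proves \eqref{eq:onO}.

\emph{Step 2: the energy estimate.} Fix an index $l$ and put $\chi_k=e^{-\varsigma|k-l|}$, where $\varsigma=\varsigma(n,N)>0$ is small. Let $\chi(t)$ be $e^{-\varsigma|t-l|}$ times a $1$-Lipschitz cutoff that equals $1$ on $[3,T-3]$ and vanishes outside $[2,T-2]$. The spherical means of $\phi$ vanish at integer $t$, so $\int_{Z_k}\partial_t(\chi\phi)=0$. We may therefore subtract $|v_k|^{n-2}v_k\,dt$ from $\tilde X$ on each $Z_k$ in the next integral. Monotonicity, \eqref{eq:poincare} and the smallness of $\varsigma$ then give
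\[
\int_Z\tilde X:\nabla(\chi\phi)\ge c_0\sum\chi_kD_k-C(\chi_0+\chi_T).
\]
By the equation, the left side equals
\[
\int_O(\tilde X-X):\nabla(\chi\phi)+\int_{Z\setminus O}\chi\phi\cdot(\Omega\cdot X)+\int_O\chi\phi\cdot(\Omega\cdot X).
\]
The first term is at most $C_0\sum\chi_ko_k$. The second is at most $C\sum\chi_k\omega_kD_k^{1/2}$, because $|\tilde X|^2|\phi|^2\le C(|v_k|^{n-2}|\phi|^2+|\nabla\phi|^n)$. For the third we use \eqref{eq:onO} with $P=I$. Young's inequality yields
\[
\sum\chi_kE_k\le C_0\sum\chi_ko_k+C\sum\chi_k(\omega_k^2+\sigma_k)+C(\chi_0+\chi_T).
\]
Insert \eqref{eq:ok} and absorb the term with $C_0\eps$. This is our last condition on $\eps$. We get
\[
E_l\le C\sum_ke^{-\varsigma|k-l|}(\omega_k^2+\sigma_k)+Ce^{-\varsigma l}+Ce^{-\varsigma(T-l)}.
\]
By the convolution inequality in $\ell^{m/2}$, the numbers $d_k=\omega_k+E_k^{1/2}$ satisfy
\begin{equation}\label{eq:dk}
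\sum_kd_k^m\le C.
\end{equation}

\emph{Step 3: the gauge.} There are a gauge $P$ on $Z$ and constant rotations $P_k$ with
\begin{equation}\label{eq:P}
\alpha_k\le C\omega_k^{m-1},\qquad\|P-P_k\|_{L^2(Z_k)}\le C\omega_k.
\end{equation}
For $m=2$ take $P=I$. For $m=3$ write $\Omega=d\Xi$. Let $\xi(t)$ be the piecewise affine function that equals the spherical mean of $\Xi$ at integer $t$, and put $\Xi_0=\Xi-\xi$. Solve $Q'=Q\xi'$ with $Q(0)=I$, and set $P=Qe^{\Xi_0}$ and $P_k=Q(k)$. Then
\[
P\Omega-dP=Q\bigl[(e^{\Xi_0}-I)\Omega-\xi'(e^{\Xi_0}-I)\,dt-(de^{\Xi_0}-d\Xi_0)\bigr].
\]
As $\Xi_0$ is antisymmetric, this gives $|A|\le C|\Xi_0|(|\Omega|+|\xi'|)$. On $Z_k$ we have $|\xi'|\le C\omega_k$ and $\|\Xi_0\|_{L^{p^*}}\le C\omega_k$, where $p^*$ is the Sobolev exponent. Since $1/p+1/p^*=1/2$, \eqref{eq:P} follows.

\emph{Step 4: antisymmetry.} Put $I_k=\int_{Z_k}PX(\partial_t)$. On $Z_k\setminus O$ the form $PX$ is within $Cd_k$ of the constant form $P_k|v_k|^{n-2}v_k\,dt$ in $L^2$. The set $O\cap Z_k$ contributes at most $Co_k\le Cd_k$ to the integral of either form. Hence
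\begin{equation}\label{eq:close}
\bigl\|PX-|\Sp|^{-1}I_k\,dt\bigr\|_{L^2(Z_k\setminus O)}\le Cd_k.
\end{equation}
For $3\le k\le T-3$, test \eqref{eq:gauge} with $h=(1-|t-k|)_+$. By \eqref{eq:onO},
\[
I_{k-1}-R_{k-1}=I_k+R_k+O(\eta_{k-1}+\eta_k),\qquad R_j=\int_{Z_j\setminus O}h\,A\cdot PX\quad(j=k-1,k).
\]
Here $|R_j|\le C\alpha_j\le Cd_j$. Antisymmetry gives $I_j\cdot A(\partial_t)I_j=0$, so $|I_j\cdot R_j|\le C\alpha_jd_j$ by \eqref{eq:close}. Taking squared lengths, we find
\[
\bigl||I_{k-1}|^2-|I_k|^2\bigr|\le C(\alpha_k^*d_k^*+\eta_{k-1}+\eta_k).
\]
Sum over $k$. By H\"older's inequality, \eqref{eq:dk} and \eqref{eq:P},
\[
\bigl||I_2|^2-|I_{T-3}|^2\bigr|\le C\omega^{m-1}+C\sigma(Z)^b.
\]
Finally, \eqref{eq:weak} bounds $X$ in $L^{(n',\infty)}(Z_k)$ for $k=2$ and $k=T-3$. For these $k$ we get $|I_k-P_kJ_k|\le C\|P-P_k\|_{L^{2n}(Z_k)}\le C\omega^{1/n}$, which finishes the proof.
\end{proof}

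\subsection{Proof of Proposition~\ref{prop:main}}

Call a sequence of solutions on $\B^n$ \emph{admissible} if it comes with controlling measures $\sigma_i$, the numbers $\sigma_i(\B^n)$ and $\Phi_i(\B^n)$ are bounded, and $\cN_i(\B^n)\to0$. We first show that admissible sequences satisfy \eqref{eq:dual}. By \eqref{eq:weak} we may pass to a subsequence such that $\sigma_i\rightharpoonup\sigma$ and $X_i\rightharpoonup X_\infty$ in $L^s_{\rm loc}$ for $1<s<n'$. Put $f=-\di X_\infty$.

\emph{Step 1: the limit is atomic.} For a fixed ball $B$ we have $\|\Omega_i\|_{L^p(B)}^m\langle X_i\rangle_B^\gamma\le C_B\cN_i(\B^n)$. Hence $\langle X_i\rangle_B\|\Omega_i\|_{L^2(B)}\to0$. Let $\psi$ be Lipschitz and supported in $\overline{B_r}$, $r<1$. Use a partition of unity subordinate to the quarters of finitely many balls $B_j$ of small radius $\rho$ and bounded overlap. Lemma~\ref{lem:flux} with $P=I$, and \eqref{eq:weak}, give
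\begin{equation}\label{eq:partition}
\Bigl|\int X_i:\nabla\psi\Bigr|\le\sum_j\bigl(\|\psi\|_{L^\infty(B_j)}+\rho\|\nabla\psi\|_\infty\bigr)\bigl(C'\sigma_i(B_j)^b+o(1)\bigr).
\end{equation}
Here $C'$ depends only on the sequence and on $r$, and $o(1)$ does not depend on $\psi$. Let $i\to\infty$ and then $\rho\to0$. Since $b>1$, dominated convergence gives $|f(\psi)|\le CC'\sum_x|\psi(x)|\sigma(\{x\})^b$. So $f=\sum_xf_x\delta_x$ is a locally finite measure carried by the atoms of $\sigma$. By \eqref{eq:weak} on small balls around $x$,
\[
|f_x|\le C\limsup_{\rho\to0}\limsup_i\Phi_i(B_\rho(x))\le C\sigma(\{x\})^a.
\]
Let $\Gamma$ be the least constant such that $|f_x|\le\Gamma\sigma(\{x\})^a$ for all limits of admissible sequences and all $x$.

\emph{Step 2: $\Gamma=0$.} Suppose that $\Gamma>0$, and let $\eta>0$ be small. Choose a sequence and an atom with $|f_x|\ge(1-\eta^2)\Gamma\sigma(\{x\})^a$. Multiplying $u_i$ and $\sigma_i$ by suitable constants, we may assume $\sigma(\{x\})=1$. Restrict to a small ball around $x$ and rescale. By \eqref{eq:weak} we may then assume that $x=0$, that $\sigma_i(\B^n)\le1+\eta^2$, and that $\Phi_i(B)\le\Theta$ for all $B\subset\B^n$. Here $\Theta=\Theta(n,N)$ does not depend on $\eta$.

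Let $B_{r_i}(x_i)\subset\B^n$ be a smallest ball of $\sigma_i$-mass at least $1-\eta$. Then $r_i>0$, $r_i\to0$ and $x_i\to0$. Consider the neck in $B_{1/2}(x_i)$ whose length $T_i$ is the largest integer with $\frac12e^{-T_i}\ge r_i$. Its $\sigma_i$-mass is at most $2\eta$. Its flux $J_k$ is the value of $-\di X_i$ on the function $\min(1,(t-k)_+)$. The atoms other than $0$ have total mass at most $\eta^2$, so
\[
\liminf_i|J_2|\ge(1-2\eta^2)\Gamma.
\]

Let $l$ be the first index in $[3,T_i-3]$ with $|J_l|<\Gamma/2$, and let $l=T_i-3$ if there is none. Each $k\le l+2$ is within distance $3$ of an index where $|J|\ge\Gamma/2$. So, in Euclidean terms, on $Z_k$ we have
\[
M(|X_i|1_{\B^n})\ge c\Gamma e^{(n-1)k},\qquad M(|\Omega_i|^p1_{\B^n})^{1/p}\ge c\,\omega_ke^k.
\]
It follows that $\sum_{k\le l+2}\omega_k^m\le C\Gamma^{-\gamma}\cN_i(\B^n)\to0$. Lemma~\ref{lem:neck} with $T=l+3$ yields
\begin{equation}\label{eq:lower}
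\liminf_i|J_l|^2\ge(1-2\eta^2)^2\Gamma^2-C\eta^b.
\end{equation}
For small $\eta$ this forces $l=T_i-3$ for all large $i$.

Now rescale the ball with centre $x_i$ and radius $\frac12e^{4-T_i}\le e^5r_i$ to $\B^n$. This gives another admissible sequence. By the minimality of $r_i$, each atom of a limit measure has mass at most $1-\eta$. The total mass is at most $1+\eta^2$. The test function defining $J_{T_i-3}$ becomes a fixed one, with values in $[0,1]$. By the definition of $\Gamma$,
\[
\limsup_i|J_{T_i-3}|\le\Gamma(1-\eta)^{a-1}(1+\eta^2).
\]
This is a loss of order $\eta$, whereas \eqref{eq:lower} allows only $o(\eta)$. Hence $\Gamma=0$.

Thus $\di X_i\to0$ in distributions for every admissible sequence. The test maps in \eqref{eq:dual} have a finite $\rho$-net in the uniform norm. By \eqref{eq:partition}, replacing a test map by a nearest element of the net changes the integral by $O(\rho)+o(1)$. This proves \eqref{eq:dual}.

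\emph{Step 3: conclusion.} Suppose that the proposition fails. Then there are solutions $u_i$ satisfying \eqref{eq:G}, and bad balls $B_i$, with $\cN(B_i)/\Phi(B_i)^\gamma\to0$. Let $\sigma_0$ be the measure that Lemma~\ref{lem:apriori} gives for $u_i$.

Assume first that $\gamma>0$. The numbers
\[
L_i=\sup\Bigl\{\frac{\Phi(B)}{\cN(B)^{1/\gamma}+\delta_i\sigma_0(B)^a}:B\subset B_i\text{ bad}\Bigr\}\le\frac1{\delta_i}
\]
tend to infinity if the $\delta_i>0$ are small enough. Replace $B_i$ by a bad ball attaining at least half of $L_i$. Then still $\cN(B_i)/\Phi(B_i)^\gamma\to0$. Let $\nu$ be the measure whose density is the integrand of $\cN(B_i)$, and put
\[
\sigma_i=\frac{2\nu}{\nu(B_i)}+\frac{2\sigma_0}{\sigma_0(B_i)},
\]
omitting the first term if $\nu=0$. For $B\subset B_i$ we have $\cN(B)\le\nu(B)$. Since $1/\gamma\ge a$, every bad ball $B\subset B_i$ satisfies
\[
\frac{\Phi(B)}{\Phi(B_i)}\le2\Bigl(\frac{\nu(B)}{\nu(B_i)}\Bigr)^{1/\gamma}+2\Bigl(\frac{\sigma_0(B)}{\sigma_0(B_i)}\Bigr)^a\le\sigma_i(B)^a.
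\]
If $\gamma=0$, do the same without the terms containing $\cN$ and $\nu$. Then $\cN(B_i)\to0$ persists because $\cN$ is monotone.

In both cases rescale so that $B_i=\B^n$ and $\Phi(B_i)=1$. The resulting sequence is admissible. By \eqref{eq:weak}, \eqref{eq:dual} and Lemma~\ref{lem:compact}, some $B_i$ is good, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:reg}}

\begin{proof}
It is enough for H\"older continuity near the centre of $B_r$ that $W_r(s)=O(s^\vartheta)$ for some $\vartheta>0$. Indeed, $X$ is then integrable to a power above $n'$, and Morrey's embedding applies.

\emph{The case $n=m=3$.} After rescaling a small ball around any point, $\|\Omega\|_{L^3(\B^3)}$ is as small as we wish. We recall Uhlenbeck's theorem \cite{U82}: a smooth connection on the closed ball whose curvature $F$ is small in $L^{n/2}$ has a gauge with $\|A\|_{W^{1,n/2}}\le C\|F\|_{L^{n/2}}$. Approximate $\Xi$ in $W^{1,3}$ by smooth maps $\Xi_i$. The connection $d+d\Xi_i$ has curvature $d\Xi_i\wedge d\Xi_i$, which is small in $L^{3/2}$. So the $A_i$ are bounded in $W^{1,3/2}\subset L^{(3,3/2)}$, and the $dP_i=P_i\,d\Xi_i-A_iP_i$ are bounded in $L^3$. In the limit we obtain \eqref{eq:G}.

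Here $\gamma=0$ and $\cN(B)\le C\|\Omega\|_{L^3}^3$. By Proposition~\ref{prop:main} there are no bad balls. Thus \eqref{eq:weak} holds with $\Sigma=0$, and $\Sing u=\emptyset$.

\emph{The case $n>m$: small potentials.} We claim that there is $\eps_0=\eps_0(n,N)\in(0,1)$ such that $[\Omega]_m<\eps_0$ implies $0\notin\Sing u$. Condition \eqref{eq:G} holds with $P=I$, because $q_0>m$. Below, $C_u$ denotes constants that may depend on the solution.

Put $V=M(|\Omega|^p1_{\B^n})^{1/p}$, $s_k=\eps^k$ and
\[
\beta_k=\int_{s_{k+1}}^{s_k}\bigl(s^{1/n}V^*(s)\bigr)^m\frac{ds}s.
\]
Since $p<n$, the maximal theorem in Lorentz spaces and Hardy's inequality give
\begin{equation}\label{eq:sums}
\sum_k\beta_k^{q/m}\le C\|\Omega\|_{L^{(n,q)}}^q\quad(m\le q\le n),\qquad\sum_kW_1(s_k)^{n'}\le C\int|X|^{n'}.
\end{equation}
In particular $\beta_k\to0$, and $\sum\beta_kW_1(s_k)^\gamma<\infty$ by H\"older's inequality.

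Consider \eqref{eq:step} with $s=s_k$ and the corresponding radius $d=d_k$. Proposition~\ref{prop:main}, the Hardy--Littlewood rearrangement inequality and $(MF)^*\le CF^{**}$ show that its bad balls satisfy
\[
\Bigl(\sum\Phi(B_j)^{n'}\Bigr)^{\gamma/n'}\le\sum\Phi(B_j)^\gamma\le C\sum\cN(B_j)\le C\int_0^{s_k}\bigl(s^{1/n}V^*(s)\bigr)^mW_{r+d_k}(s)^\gamma\frac{ds}s.
\]
Therefore, with $C_1=C_1(n,N)$,
\[
W_r(s_{k+1})^\gamma\le2^{-\gamma}W_{r+d_k}(s_k)^\gamma+C_1\sum_{j\ge k}\beta_jW_{r+d_k}(s_j)^\gamma.
\]
The right side is a nondecreasing function of the radius, bounded by $C_u$. So when we integrate over $\frac12<r<\frac34$, the shift by $d_k$ costs at most $C_ud_k$. For large $k$ we obtain
\[
y_{k+1}\le2^{-\gamma}y_k+C_1Y_k+C_u\eps^{k/n},\qquad y_k:=\int_{1/2}^{3/4}W_r(s_k)^\gamma dr,\qquad Y_k:=\sum_{j\ge k}\beta_jy_j.
\]
Let $\vartheta=(1+2^{-\gamma})/2$ and $L=C_1/(1-\vartheta)$. As $Y_{k+1}=Y_k-\beta_ky_k$ and $\beta_k\to0$, for large $k$ we have
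\[
y_{k+1}-LY_{k+1}\le\vartheta(y_k-LY_k)+C_u\eps^{k/n}.
\]
Hence there is $\rho\in(0,1)$ with
\begin{equation}\label{eq:gronwall}
y_k\le LY_k+C_u\rho^k.
\end{equation}

The series $\sum\beta_k$ may diverge, so we split it before applying Gronwall's argument. By $[\Omega]_m<\eps_0$ and \eqref{eq:sums}, there are arbitrarily small $\kappa>0$ with $\sum\beta_k^{1+\kappa}\le C\eps_0/\kappa$. Let $\beta_k'=\beta_k$ if $\beta_k>e^{-1/\kappa}$, and $\beta_k'=0$ otherwise. Put $\beta_k''=\beta_k-\beta_k'$. Then, with $C_2=C_2(n,N)$,
\[
\sum\beta_k'\le\frac{C_2\eps_0}\kappa,\qquad\sum\beta_k''y_k\le\|\beta''\|_{\ell^{n/m}}\|y\|_{\ell^{n/(n-m)}}\le\frac{C_u}\kappa e^{-1/(n\kappa)}.
\]
Beyond an index that does not depend on $\kappa$ we have $L\beta_k\le\frac12$ and $e^{2L\beta_k}\le\rho^{-1/2}$. For such $k$, \eqref{eq:gronwall} gives
\[
Y_k\le e^{2L\beta_k'}\bigl(Y_{k+1}+C_u\rho^k+\beta_k''y_k\bigr).
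\]
Iterate this and use $Y_j\to0$ to find
\[
Y_k\le C_u\rho^k+\frac{C_u}\kappa\exp\Bigl(\frac{2LC_2\eps_0-1/n}\kappa\Bigr).
\]
Choose $\eps_0<1/(2nLC_2)$ and let $\kappa\to0$. By \eqref{eq:gronwall}, $W_{1/2}(s_k)^\gamma\le4y_k\le C_u\rho^k$. This proves the claim.

\emph{The case $n>m$: counting.} Let $B_1,\dots,B_l\subset\B^n$ be disjoint balls centred at singular points. By the claim and scaling, $[\Omega1_{B_j}]_m\ge\eps_0$ for each $j$. We have
\[
\|F\|_{L^{(n,q)}}^q=n\int_0^\infty\lambda^{q-1}|\{|F|>\lambda\}|^{q/n}d\lambda.
\]
For $q\le n$, the reverse Minkowski inequality in $L^{q/n}$ therefore gives $\sum_j\|\Omega1_{B_j}\|_{L^{(n,q)}}^n\le\|\Omega\|_{L^{(n,q)}}^n$. Multiply by $(q-m)^{n/m}$ and let $q\downarrow m$. We obtain $l\eps_0^n\le[\Omega]_m^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}

\begin{proof}
We work on the cylinder, with $t=t_0+\log(1/|x|)$ for a large $t_0=t_0(n)$, and put $z=\theta_1\in[-1,1]$. Write $h\in S^\nu$ if $|\partial_t^j\partial_z^lh|\le C_{j,l}\,t^{\nu-j}$ for all $j,l\ge0$.

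(1) Identify $\R^2$ with $\mathbb C$ and $\so(2)$ with $i\R$. A dot denotes the real scalar product. Let
\[
u=\varrho e^{i\varphi},\qquad\varrho=1+\frac zt,\qquad\varphi=2\sqrt t+k,\qquad k=(1-z^2)\bigl(k_0(t)+zk_1(t)\bigr),
\]
with real $k_0,k_1\in S^{-3/2}$ to be chosen. This map is bounded and has no limit as $t\to\infty$. We compute
\[
e^{-i\varphi}u_t=-zt^{-2}+i\varrho(t^{-1/2}+k_t),\qquad e^{-i\varphi}u_z=t^{-1}+i\varrho k_z.
\]
Hence $u_t\cdot u_z$ and $u_t\cdot u_{tt}$ lie in $S^{-2}$, while $e^{-i\varphi}u_{tt}\in S^{-1}$ and $e^{-i\varphi}u_{zz}\in S^{-3/2}$. Also $iu_z\cdot u_t\approx t^{-3/2}$. Since $|dz|^2=1-z^2$, we have $|\nabla u|^2\in t^{-1}+S^{-2}$. So $G=\log|\nabla u|$ satisfies $G_t,G_z\in S^{-1}$.

The field $\tau=|\nabla u|^{2-n}\di(|\nabla u|^{n-2}\nabla u)$ is
\[
\tau=u_{tt}+(1-z^2)u_{zz}-(n-1)zu_z+(n-2)\bigl(G_tu_t+(1-z^2)G_zu_z\bigr).
\]
Thus $\tau\cdot u_t$ and $\tau\cdot u_z$ lie in $S^{-2}$. At $z=\pm1$, where $\nabla u$ has rank one,
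\[
\frac{\tau\cdot u_t}{n-1}=\tfrac12\partial_t|u_t|^2-z\,u_t\cdot u_z=\tfrac12\partial_t\bigl(t^{-4}+\varrho^2t^{-1}\bigr)+t^{-3}-z\varrho^2t^{-1/2}k_z.
\]
As $k_z(t,\pm1)=\mp2(k_0\pm k_1)$, we can choose $k_0,k_1\in S^{-3/2}$ so that this vanishes at both poles. Then $|\tau\cdot u_t|\le Ct^{-2}(1-z^2)$.

Write $\tau=i(\xi u_t+\zeta u_z)$ with real $\xi,\zeta$. Scalar products with $u_z$ and $u_t$ give $|\xi|\le Ct^{-1/2}$ and $|\zeta|\le Ct^{-1/2}(1-z^2)$. The potential
\[
\Omega=-i\Bigl(\xi\,dt+\frac{\zeta}{1-z^2}\,dz\Bigr)
\]
satisfies $\Omega\cdot\nabla u=-\tau$, and $|\Omega|+|\nabla u|\le Ct^{-1/2}$. This is the required bound.

(2) We follow the proof of \cite[Theorem 1.3]{MS26} with different exponents. In Proposition~\ref{prop:ansatz} take $\psi=\frac32t^{2/3}$ and $g=t^{-1}$. Then $f=t^{-1/3}$ and $\mu'/\mu\in S^{-1}$, so \eqref{eq:ode} defines $\delta\in S^{-2/3}$ and $\beta\in S^{-1/3}$. Put
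\[
\alpha=-(\delta+\beta')/f\in S^{-1/3},\qquad\gamma=\beta f-\alpha'\in S^{-2/3},
\]
and define $\kappa\in S^{-1/3}$ by \eqref{eq:kappa}. Then $(\alpha w+\beta v)'=-(\gamma w+\delta v)$. Hence $\Omega=d\Xi$, where $\Xi_{12}=\int_{t_0}^t\kappa$ and $\Xi_{i,k+2}=(\alpha w+\beta v)_i\theta_k$. We have $|\Omega|+|\nabla u|\le Ct^{-1/3}$ and $|\Xi|\le Ct^{2/3}$, so $u$ and $\Xi$ belong to $W^{1,n}(\B^n)$ for $n\ge4$. The map $u$ is bounded, and it is discontinuous at $0$ because $\psi\to\infty$.
\end{proof}

\end{document}
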